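\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\T}{\theta}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Stable subharmonic solutions on convex domains]
{Stable subharmonic solutions of spatially homogeneous reaction-diffusion equations\\ on convex domains}
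\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a convex domain, the time-periodic equation $u_t=\Delta u+f(t,u)$ with the Neumann boundary condition has no stable subharmonic solutions, by a theorem of Hess. We show that this fails for the Dirichlet condition and for the Robin condition with any positive coefficient. In every dimension $N\geq2$ and for every $n$, there is an open and dense set of convex domains on which a suitable smooth nonlinearity has linearly stable subharmonic solutions of all the orders $2,\ldots,n$. This set contains real-analytic, uniformly convex domains arbitrarily $C^\infty$-close to the ball.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The simplest model of reaction and diffusion in a homogeneous medium subject to periodic forcing is
\begin{equation}\label{rd}
\begin{array}{ll}
u_t=\Delta u+f(t,u),& x\in\Om,\vspace{0.15cm}\\
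\p_\nu u+\al u=0,& x\in\p\Om.
\end{array}
\end{equation}
Here $\Om\subset\R^N$ is a bounded domain with outer normal $\nu$, the function $f$ is $\tau$-periodic in $t$, and $\al\in[0,\infty]$. The values $\al=0$ and $\al=\infty$ stand for the Neumann condition and for the Dirichlet condition $u=0$.

A solution $U$ is a {\it subharmonic of order} $k\geq2$ if $k$ is the least positive integer for which $U$ is $k\tau$-periodic. We call it {\it linearly stable} if the time-$k\tau$ map of the linearized equation has spectral radius less than one. In this case $U$ attracts all nearby solutions exponentially. Typical bounded solutions of scalar periodic-parabolic equations approach periodic solutions that are not linearly unstable \cite{PT,WYZ}. So the existence of stable subharmonics decides whether the observable response can have a longer period than the forcing.

The answer depends on the domain and on the form of the equation. In 1987, Hess \cite{He} extended the theorem of Casten, Holland and Matano \cite{CH,Ma} to periodic equations. He proved that, for $\al=0$ and $\Om$ convex, stable periodic solutions of \eqref{rd} do not depend on $x$. They solve a scalar ordinary differential equation, and hence are not subharmonic. In 1992, Brunovsk\'y, Pol\'a\v{c}ik and Sandstede \cite{BPS} excluded subharmonics for general equations on an interval with separated boundary conditions. On a ball, linearly stable periodic solutions of \eqref{rd} are radial, and the zero number of radial solutions excludes stable subharmonics there too (see \cite{CP}).

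The first examples of stable subharmonics are due to Tak\'a\v{c} \cite{Ta}, in 1992, and to Dancer and Hess \cite{DH}, in 1994. Their equations depend explicitly on $x$. In 2001, Pol\'a\v{c}ik and Yanagida \cite{PY1} found stable subharmonics of the homogeneous equation \eqref{rd}, with $\al=0$, on certain nonconvex domains. In 2002, the same authors \cite{PY2} showed that every domain of dimension at least two will do if $f$ may depend on $x$.

These results leave open whether \eqref{rd} can have a stable subharmonic on a convex domain when $\al\neq0$. In other words, is the obstruction found by Hess due to convexity alone, or does it need the Neumann condition? Sweers \cite{Sw} showed that the autonomous Dirichlet problem on a convex domain can have a sign-changing stable equilibrium. For subharmonics, we know of no example on any convex domain, for any $\al\in(0,\infty]$.

We answer this question for all such $\al$ and in every dimension $N\geq2$. The Neumann condition is the only exception, and the convex domains that carry stable subharmonics are generic.

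\smallskip

The nonlinearity will alternate long phases of pure diffusion with short phases of fast reaction. The period map is then close to a composition of heat operators and thresholds, as in the scheme of Merriman, Bence and Osher \cite{MBO}. We use exponentially small thresholds, so that diffusion measures distances, in accordance with Varadhan's formula \cite{Va}. When $\al>0$, this lets the equation measure the distance to $\p\Om$ and tell apart three types of small protrusions of the boundary. The three types are arranged cyclically along a closed curve, and a droplet of positive phase is passed from each protrusion to the next. This is the three-phase principle of the charge-coupled device \cite{BS}.

The geometric hypotheses are introduced in Section \ref{sec:geo}, where we also construct domains that satisfy them. Section \ref{sec:tr} establishes the transport of droplets by heat operators and thresholds. Section \ref{sec:ex} turns this scheme into a smooth equation and finds its subharmonics, and Section \ref{sec:stab} proves their linear stability. Section \ref{sec:dis} comments on the scope of the results.

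\bigskip

Let $\CK^N$ be the set of nonempty bounded convex open subsets of $\R^N$, with the Hausdorff distance between closures.

\begin{mtheorem}\label{tA}
Let $N\geq2$ and $n\geq2$. There is an open and dense set $\CD_n\subset\CK^N$ with the following property. For every $\Om\in\CD_n$, every $\al\in(0,\infty]$ and every $\tau>0$, there is a function $f\in C^\infty(\R\times\R)$, bounded with all its derivatives and of least period $\tau$ in $t$, such that \eqref{rd} has a linearly stable subharmonic solution of each order $k=2,\ldots,n$.
\end{mtheorem}

Since $\CK^N$ is a Baire space, a generic convex domain carries stable subharmonics of every order, with $f$ depending on the order. The proof of Theorem \ref{tA} is divided among Propositions \ref{p1}, \ref{p3}, \ref{p4} and \ref{p5}.

\bigskip

The Hausdorff distance does not control curvature. The second result shows that the absence of stable subharmonics on the ball is also destroyed by perturbations that are small with all their derivatives.

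\begin{mtheorem}\label{tB}
Let $N\geq 2$ and $n\geq2$. The set $\CD_n$ can be chosen so that, for some real-analytic function $h$ on $\s^{N-1}$, it contains the domain with support function $1+\e h$ for all sufficiently small $\e>0$. These domains have real-analytic boundaries of positive curvature, and they converge to the unit ball in the $C^\infty$ topology as $\e\to0$.
\end{mtheorem}

Theorem \ref{tB} will be a consequence of Proposition \ref{p2}.

\section{Geometry of the Domains}\label{sec:geo}

This section involves no differential equation. We first state three hypotheses on a convex domain and give a criterion for checking them. We then apply the criterion near an arbitrary convex domain and near the ball. For standard facts on convex bodies we refer to \cite{Sc}.

\subsection{Inner Parallel Sets and Ratchets}
Let $\Om\in\CK^N$. We write $h_K(\T)=\sup_{x\in K}\T\cdot x$, $\T\in\s^{N-1}$, for the support function of a convex set $K$. The Hausdorff distance between convex sets is the uniform distance between their support functions. Put $d(x)=\dist(x,\R^N\setminus\Om)$ and $r_\Om=\max d$. For $0<R<r_\Om$, define
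\[
\Om_R=\{x: d(x)\geq R\}=\{x:\T\cdot x\leq h_\Om(\T)-R\ \text{ for all }\T\},\qquad D_R(x)=\dist(x,\Om_R).
\]

\begin{lemma}\label{cont}
The compact convex set $\Om_R$ depends continuously on $(\Om,R)$ for $0<R<r_\Om$. Consequently, so do $h_{\Om_R}$ and $D_R$, in the uniform norm.
\end{lemma}

\begin{proof}
Let $d(o)=r_\Om$. Suppose that $\|h_\Om-h_{\Om'}\|_\infty+|R-R'|\leq\e<r_\Om-R$, and put $s=\e/(r_\Om-R)$. Since $\T\cdot o\leq h_\Om(\T)-r_\Om$, the map $x\mapsto(1-s)x+so$ sends $\Om_R$ into $\Om'_{R'}$ and $\Om'_{R'}$ into $\Om_R$. It moves the points of both sets by $O(\e)$.
\end{proof}

Let $M\geq2$ be an integer. Throughout, $i$ ranges over $\Z/3\Z$, the indices $m,m'$ range over $\Z/3M\Z$, and $\equiv$ means congruence modulo $3$. We say that $\Om$ is an {\it $M$-ratchet} if there are numbers $R_i\in(0,r_\Om)$ and $S_i>L>0$, compact sets $X_m$, and points $z_m\in X_m\cap\Om$ satisfying the following hypotheses.

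\begin{itemize}
\item[{\bf H1.}] {\it The set $X^i=\{x\in\ov\Om: D_{R_i}(x)\geq S_i\}$ is the disjoint union of the sets $X_m$ with $m\equiv i$, and $D_{R_i}(z_m)>S_i$ for these $m$.}\smallskip
\item[{\bf H2.}] {\it $D_{R_{i+1}}>R_{i+1}$ on $X^i$.}\smallskip
\item[{\bf H3.}] {\it $|z_m-z_{m+1}|<L$, whereas $\dist(X_m,X_{m'})>L$ if $m'\equiv m+1$ and $m'\neq m+1$.}
\end{itemize}

We call $X_m$, $m\equiv i$, a {\it cell of type} $i$. Hypothesis {\bf H1} says that the distance to $\Om_{R_i}$ singles out the cells of type $i$. Hypothesis {\bf H2} says that no ball of radius $R_{i+1}$ contained in $\Om$ reaches these cells. Hypothesis {\bf H3} says that each cell has exactly one cell of the next type within distance $L$.

To verify the hypotheses we use the {\it gap function}
\[
G_R(\T)=h_\Om(\T)-R-h_{\Om_R}(\T)\geq0.
\]

\begin{lemma}\label{crit}
Let $0<L<R_i<r_\Om$. Suppose that, for each $i$, the set where $G_{R_i}$ attains its maximum is a union of nonempty compact sets $\Theta_m$, $m\equiv i$, on which $G_{R_{i+1}}>0$. Suppose also that the sets
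\[
F_m=\{x\in\ov\Om:\T\cdot x=h_\Om(\T)\ \text{ for some }\T\in\Theta_m\}
\]
are pairwise disjoint, and that for $m'\equiv m+1$, $x\in F_m$ and $x'\in F_{m'}$ we have
\begin{equation}\label{spac}
|x-x'|<L\ \text{ if } m'=m+1,\qquad |x-x'|>L\ \text{ if } m'\neq m+1.
\end{equation}
Then $\Om$ is an $M$-ratchet.
\end{lemma}

\begin{proof}
The number $D_R(x)$ is the positive part of the maximum over $\T$ of
\[
\T\cdot x-h_{\Om_R}(\T)=R+G_R(\T)-\big(h_\Om(\T)-\T\cdot x\big).
\]
Hence the maximum of $D_{R_i}$ on $\ov\Om$ is $R_i+\max G_{R_i}>L$, and it is attained exactly on the union of the compact sets $F_m$, $m\equiv i$. The same formula gives $D_{R_{i+1}}>R_{i+1}$ on this union.

Take $S_i$ slightly below the maximum. By compactness, $X^i$ splits into compact pieces $X_m$ lying in small neighborhoods of the sets $F_m$. Then take $z_m\in\Om$ close enough to a point of $F_m$. All the required inequalities are strict, so they follow by continuity.
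\end{proof}

\subsection{Density of Ratchets}
We define $\CD_n$ as the set of domains in $\CK^N$ that are $M$-ratchets for some multiple $M$ of $n!$. They will be obtained by attaching small protrusions to a rounded polytope.

\begin{lemma}\label{bump}
Let $V$ be the convex hull of a finite subset of $\R^N$, $N\geq2$. Let $n_m$ be distinct unit vectors such that $x\mapsto n_m\cdot x$ has a unique maximum point $v_m$ on $V$. Fix $r>0$ and distinct numbers $R_0,R_1,R_2\in(r/2,r)$. For small $\e>0$ there is a convex domain $\Om\supset V+B(0,r)$, converging to $V+B(0,r)$ as $\e\to0$, such that:
\begin{itemize}
\item[(a)] $G_{R_i}$ attains its maximum exactly at the vectors $n_m$ with $m\equiv i$;
\item[(b)] $G_{R_i}(n_m)>0$ for all $i$ and $m$;
\item[(c)] $x\mapsto n_m\cdot x$ has a unique maximum point on $\ov\Om$, which tends to $v_m+rn_m$ as $\e\to0$.
\end{itemize}
Every rotation that preserves $V$ and sends each $n_m$ to $n_{m+3}$ preserves $\Om$.
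\end{lemma}

\begin{proof}
For $m\equiv i$, put
\[
\rho_m=R_i/2,\qquad \kappa_m=1+\e R_i,\qquad c_m=v_m+\kappa_m(r-\rho_m)n_m.
\]
Let $\Om$ be the convex hull of $V+B(0,r)$ and the balls $B(c_m,\rho_m)$. The statements on convergence and symmetry are clear. The support function of $B(c_m,\rho_m)$ is
\begin{equation}\label{sup}
\T\cdot v_m+r+(r-\rho_m)(\kappa_m\T\cdot n_m-1).
\end{equation}
The caps $C_m=\{\T:\kappa_m\T\cdot n_m\geq1\}$ shrink to the points $n_m$ as $\e\to0$. So, for small $\e$, they are disjoint and $h_V(\T)=\T\cdot v_m$ on $C_m$. It follows that $h_\Om$ is given by \eqref{sup} on $C_m$ and equals $h_V+r$ outside the caps. In the direction $n_m$, the ball $B(c_m,\rho_m)$ reaches strictly farther than the other sets in the convex hull. This gives (c).

Let $R\in(r/2,r)$, so that $\rho_m<R<r\leq r_\Om$. The set $\Om_R$ contains $V+B(0,r-R)$, and hence $G_R=0$ outside the caps. It also contains $w_m=v_m+\kappa_m(r-R)n_m$, because
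\[
\T\cdot w_m+R=\T\cdot v_m+r+(r-R)(\kappa_m\T\cdot n_m-1)\leq h_\Om(\T)\quad\text{for all }\T.
\]
Therefore
\begin{equation}\label{gap}
G_R(\T)\leq h_\Om(\T)-R-\T\cdot w_m=(R-\rho_m)(\kappa_m\T\cdot n_m-1)\quad\text{on }C_m.
\end{equation}

Equality holds at $\T=n_m$. To see this, choose $\T_\pm$ on the boundary of $C_m$ with $\T_++\T_-=2n_m/\kappa_m$. Every $x\in\Om_R$ satisfies $\T_\pm\cdot(x-v_m)\leq r-R$. Adding these two inequalities gives $n_m\cdot x\leq n_m\cdot w_m$.

Thus $n_m$ is the only maximum point of $G_R$ on $C_m$, and for $m\equiv j$,
\[
G_R(n_m)=\e R_j\Big(R-\frac{R_j}{2}\Big)=\frac{\e}{2}\Big(R^2-(R-R_j)^2\Big)>0.
\]
Taking $R=R_i$ yields (a) and (b).
\end{proof}

\begin{proposition}\label{p1}
For $N\geq2$, the set $\CD_n$ is open and dense in $\CK^N$.
\end{proposition}

\begin{proof}
Let $\Om$ be an $M$-ratchet. Choose compact neighborhoods $Y_m$ of the cells, disjoint within each type, so small that the inequalities in {\bf H2} and {\bf H3} still hold with $Y_m$ in place of $X_m$. Let $\Om'$ be close to $\Om$, and keep $R_i$, $S_i$, $L$ and $z_m$. By Lemma \ref{cont} and compactness, the set $X^i$ associated with $\Om'$ lies in the union of the sets $Y_m$, $m\equiv i$. Its intersections with these sets satisfy {\bf H1}--{\bf H3}, again by Lemma \ref{cont}. So $\CD_n$ is open.

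For density, it suffices to approximate a domain $\Om^*=Q+B(0,r)$, where $r>0$ and $Q$ is a convex body with smooth boundary of positive curvature. Fix a smooth simple closed curve on $\p\Om^*$. Place on it $3M$ points $y_m$, in cyclic order and at equal arc length $\ell$. If $M$ is a large multiple of $n!$, then $L=3\ell/2$ is less than $r/2$, and
\[
|y_m-y_{m+1}|<L,\qquad |y_m-y_{m'}|>L\quad\text{for } m'\notin\{m-1,m,m+1\}.
\]

Let $n_m$ be the outer normal at $y_m$. These vectors are distinct, and $v_m=y_m-rn_m$ is the unique maximum point of $x\mapsto n_m\cdot x$ on $Q$. Let $V$ be the convex hull of a finite subset of $Q$ that contains the points $v_m$ and is as dense in $Q$ as we wish. For small $\e$, the domain of Lemma \ref{bump} is close to $\Om^*$. It satisfies the assumptions of Lemma \ref{crit} with $\Theta_m=\{n_m\}$, since each $F_m$ is a single point close to $y_m$.
\end{proof}

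\subsection{Ratchets Near the Ball}
Passing to an outer parallel set does not change the gap functions, but it makes the domain rounder. This is the reason for the next result.

\begin{proposition}\label{p2}
Let $N\geq2$ and $M\geq3$. There is a real-analytic function $h$ on $\s^{N-1}$ such that, for all small $\e>0$, the function $1+\e h$ is the support function of an $M$-ratchet.
\end{proposition}

\begin{proof}
Let
\[
v_m=n_m=\Big(\cos\frac{2\pi m}{3M},\sin\frac{2\pi m}{3M},0,\ldots,0\Big),
\]
let $V$ be the convex hull of these points, and let $r=1$. Fix a domain given by Lemma \ref{bump}, and denote its support function by $h_0$. It is invariant under the rotation that sends $n_m$ to $n_{m+3}$. Since $M\geq3$, we can choose $L$ with
\[
2\sin\frac{\pi}{3M}<L<\min\Big\{1,\,2\sin\frac{2\pi}{3M}\Big\}.
\]
Then, for some $\omega>0$, the balls $B(n_m,2\omega)$ are pairwise disjoint and their points satisfy \eqref{spac}.

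Let $h$ be obtained from $h_0$ by running the heat flow of $\s^{N-1}$ for a short time. This flow averages the rotated copies of $h_0$ against a probability measure on $SO(N)$, and it commutes with rotations. So $h$ is the support function of a convex domain $\Om^0$. It is real-analytic, has the same rotational symmetry as $h_0$, and is as close to $h_0$ as we wish.

Denote the gap functions of $\Om^0$ by $G_R$. By Lemma \ref{cont}, we may assume that $R_i<r_{\Om^0}$, and that the set of maximum points of $G_{R_i}$ splits into compact sets $\Theta_m\subset B(n_m,\omega)$, $m\equiv i$, on which $G_{R_{i+1}}>0$. By symmetry, none of these sets is empty.

Now let $\Om=B(0,1)+\e\Om^0$, which has support function $1+\e h$. We have $\Om_{1+\e R}=\e(\Om^0)_R$, so the gap function of $\Om$ at depth $1+\e R$ is $\e G_R$. A point of $\ov\Om$ at which $x\mapsto\T\cdot x$ is maximal has the form $\T+\e x'$ with $x'\in\ov{\Om^0}$. Hence $F_m\subset B(n_m,2\omega)$ for small $\e$, and Lemma \ref{crit} applies with the depths $1+\e R_i>L$.
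\end{proof}

For small $\e$, the boundary of this domain is the image of the real-analytic embedding $\T\mapsto\T+\e\big(h(\T)\T+\nabla h(\T)\big)$ of $\s^{N-1}$. Taking for $M$ a multiple of $n!$, we see that Theorem \ref{tB} follows once Theorem \ref{tA} is proved for the set $\CD_n$ defined above.

\section{Transport of Droplets}\label{sec:tr}

From now on, $\Om$ is a fixed $M$-ratchet and $\al\in(0,\infty]$. Let $P_t$ be the heat semigroup on $\Om$ with the boundary condition of \eqref{rd}. It is associated with the form $\int_\Om|\nabla u|^2+\al\int_{\p\Om}u^2$ on $H^1(\Om)$ if $\al<\infty$, and with $\int_\Om|\nabla u|^2$ on $H^1_0(\Om)$ if $\al=\infty$. Put $\CC=C(\ov\Om)$ in the first case and $\CC=C_0(\Om)$ in the second.

We use the following standard facts, which hold on all bounded Lipschitz domains (see \cite{AB,Ni}). The operators $P_t$ are positive, satisfy $P_t1\leq1$, and dominate the Dirichlet heat semigroup of any subdomain. For $t>0$, they map $L^1(\Om)$ boundedly into $L^\infty(\Om)$, and $L^\infty(\Om)$ compactly into $\CC$. They form a strongly continuous semigroup on $\CC$. In the comparison principle, boundary inequalities are required almost everywhere on $\p\Om$.

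\subsection{Short-Time Estimates}
Let $\si>0$ be a small time step, and write
\[
P=P_\si,\qquad E(a)=\exp\Big(-\frac{a^2}{4\si}\Big),\qquad
\Om^\si=\begin{cases}\Om&\text{if }\al<\infty,\\ \Om_{\sqrt{\si}/2}&\text{if }\al=\infty.\end{cases}
\]
The next lemma contains the estimates of Varadhan type that we need. Convexity allows short proofs that are valid up to the boundary.

\begin{lemma}\label{heat}
Fix $a\geq0$ and $\de>0$. As $\si\to0$, the following hold uniformly in the points $x,y\in\Om$ and the measurable sets $A\subset\Om$.
\begin{itemize}
\item[(i)] If $\dist(x,A)\geq a+\de$, then $P\one_A(x)=o(E(a))$.
\item[(ii)] If $B(x,a+\de)\subset\Om$, then $1-P\one_{B(x,a+\de)}(x)=o(E(a))$.
\item[(iii)] If $d(x)\leq a-\de$, then $(1-P1(x))/E(a)\to\infty$.
\item[(iv)] If $x\in\Om^\si$, $d(y)\geq2\de$ and $|x-y|\leq a-2\de$, then $P\one_{B(y,\de)}(x)/E(a)\to\infty$.
\item[(v)] If $x\notin\Om^\si$, then $P1(x)\leq1/3$.
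\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. The integral of $\Gamma_\si$ over $\{|x|\geq a+\de\}$ is $o(E(a))$.

(i) The function $w(t,\cdot)=\Gamma_t*\one_{\R^N\setminus B(x,a+\de)}$ is a nonnegative, nondecreasing function of the distance to $x$. By convexity, $(\xi-x)\cdot\nu(\xi)\geq0$ for $\xi\in\p\Om$, and so $\p_\nu w\geq0$. Thus $w$ is a supersolution for every $\al$, and $P\one_A(x)\leq w(\si,x)=o(E(a))$.

(ii) The left-hand side is at most the probability that Brownian motion with generator $\Delta$, started at $x$, leaves the ball by time $\si$. By L\'evy's inequality, this is at most twice the above integral.

(iii) Using a supporting hyperplane at the boundary point nearest to $x$, we find a ball $B\subset B(x,a-\de/4)$ of radius $\de/4$ with $\dist(B,\Om)\geq\de/4$. The function $w=\Gamma_t*\one_B$ and its gradient tend to zero uniformly on $\ov\Om$ as $t\to0$. For small $t$ we therefore have $w\leq1$ on $\p\Om$, and also $\p_\nu w+\al w\leq\al$ if $0<\al<\infty$. So $1-w$ is a supersolution with initial value $1$, and
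\[
1-P1(x)\geq w(\si,x)\geq|B|(4\pi\si)^{-N/2}E(a-\de/4).
\]

(iv) Let $B=B(y,\de)$. Since $\Gamma_\si*\one_B(x)\geq|B|(4\pi\si)^{-N/2}E(a-\de)$, it suffices to prove that $P\one_B(x)\geq c\,\Gamma_\si*\one_B(x)$, with $c>0$ depending only on $N$.

Suppose that $\al<\infty$. For $y'\in B$ and $\xi\in\p\Om$, convexity gives $(\xi-y')\cdot\nu(\xi)\geq d(y')\geq\de$. Hence $\p_\nu\Gamma_t(\xi-y')\leq-\al\Gamma_t(\xi-y')$ for $t\leq\de/(2\al)$. Thus $\Gamma_t*\one_B$ is a subsolution, and we can take $c=1$.

Suppose that $\al=\infty$. The kernel of $P$ at $(x,y')$ equals $\Gamma_\si(x-y')$ times the probability that the Brownian bridge from $x$ to $y'$ stays in $\Om$. For $\sqrt\si/2\leq\de$, the segment $[x,y']$ lies in the convex set $\Om_{\sqrt\si/2}$. The deviation of the bridge from this segment is $\sqrt{2\si}\,b$, where $b$ is a standard bridge on $[0,1]$. So we can take for $c$ the probability that $\max|b|<1/(2\sqrt2)$, which is positive.

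(v) Here $\al=\infty$. Comparison with a supporting half-space gives $P1(x)\leq d(x)/\sqrt{\pi\si}\leq1/(2\sqrt\pi)<1/3$.
\end{proof}

\subsection{Passage to the Next Cell}
By {\bf H1}, there is $\gamma>0$ such that $D_{R_i}(z_m)>S_i+\gamma$ whenever $m\equiv i$. By Lemma \ref{cont} and {\bf H3}, we can then fix $\de>0$ such that, for all $i$ and $m\equiv i$,
\begin{gather}
4\de<R_i<r_\Om-2\de,\qquad d(z_m)\geq4\de,\label{d1}\\
D_{R_i-4\de}(z_m)\geq S_i+\gamma+3\de,\label{d2}\\
D_{R_i+2\de}\leq D_{R_i}+\gamma-2\de\quad\text{on }\Om,\label{d3}\\
|z_m-z_{m+1}|\leq L-4\de,\label{d4}\\
\dist(X_m,X_{m'})\geq L+3\de\quad\text{if } m'\equiv m+1,\ m'\neq m+1.\label{d5}
\end{gather}
By \eqref{d1} and \eqref{d2}, the ball $B(z_m,\de)$ lies in $X^i$. Being connected, it lies in $X_m$.

Let $J$ be a set of indices $m\equiv i$, which we regard as the set of occupied cells. Put $X_J=\bigcup_{m\in J}X_m$ and $B_J=\bigcup_{m\in J}B(z_m,\de)$. For $\beta\geq0$, consider the nonempty order interval
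\begin{equation}\label{int}
I^i_J(\beta)=\big\{u\in L^\infty(\Om):\ -1+2\cdot\one_{B_J}-\beta\leq u\leq\one_{X_J}-\one_{\Om_\de\setminus X^i}+\beta\big\}.
\end{equation}

\begin{proposition}\label{p3}
Let $\si$ be sufficiently small and let $\beta=E(\diam\Om)$. For each $i$, there are nondecreasing Lipschitz functions $\f_1,\f_2,\f_3:\R\to[-1,1]$, vanishing at zero, such that the map
\[
T_i(u)=\f_3\big(P\f_2\big(P\f_1(Pu)\big)\big)
\]
sends $I^{i-1}_J(\beta)$ into $I^i_{J+1}(0)$ for every set $J$ of indices $m\equiv i-1$.
\end{proposition}

\begin{proof}
Write $R=R_i$, $S=S_i$ and $\eta=E(S+\gamma)$. Let $\f_1,\f_2,\f_3$ be the continuous functions with the following values, extended affinely to the remaining intervals:
\[
\begin{array}{llll}
\f_1:&-1\ \text{on}\ (-\infty,-1+E(R-2\de)],&0\ \text{on}\ [-1+2E(R-2\de),\tfrac13],&1\ \text{on}\ [\tfrac12,\infty),\vspace{0.15cm}\\
\f_2:&-1\ \text{on}\ (-\infty,-\tfrac12],&0\ \text{on}\ [-\tfrac13,E(L)],&\eta\ \text{on}\ [2E(L),\infty),\vspace{0.15cm}\\
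\f_3:&-1\ \text{on}\ (-\infty,-\eta],&0\ \text{on}\ [0,\tfrac{\eta}{3}],&1\ \text{on}\ [\tfrac{\eta}{2},\infty).
\end{array}
\]
Let $u\in I^{i-1}_J(\beta)$, and put $u_1=\f_1(Pu)$, $u_2=\f_2(Pu_1)$ and $u_3=\f_3(Pu_2)$. All the estimates below are uniform in $u$, $J$ and $x\in\Om$, and (i)--(v) refer to Lemma \ref{heat}. Note that $\beta=o(E(R-2\de))$.

\smallskip

{\it Step 1: the negative phase retreats to $\Om_R$.} We claim that
\begin{equation}\label{s1}
\begin{array}{ll}
u_1=-1\ \text{ on }\Om_R,&u_1\geq0\ \text{ outside }\Om_{R-3\de},\vspace{0.1cm}\\
u_1\leq0\ \text{ where }\dist(\cdot,X_J)\geq\de,\quad&u_1=1\ \text{ on }B(z_m,\de/2),\ m\in J.
\end{array}
\end{equation}

Let $x\in\Om_R$. By {\bf H2}, the ball $B=B(x,R-\de)$ lies in $\Om_\de\setminus X^{i-1}$. Hence $u\leq1-2\cdot\one_B+\beta$, and (ii) gives $Pu(x)\leq-1+o(E(R-2\de))$. So $u_1(x)=-1$.

If $d(x)<R-3\de$, then (iii) gives $1+Pu(x)\geq1-P1(x)-\beta\geq2E(R-2\de)$. So $u_1(x)\geq0$.

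If $\dist(x,X_J)\geq\de$, then $Pu(x)\leq P\one_{X_J}(x)+\beta=o(1)$ by (i). So $u_1(x)\leq0$.

If $x\in B(z_m,\de/2)$ with $m\in J$, then $u\geq-1+2\cdot\one_{B(x,\de/2)}-\beta$. By (ii), $Pu(x)\geq1-o(1)$, and so $u_1(x)=1$.

\smallskip

{\it Step 2: the positive phase spreads over the distance $L$.} We have $-1\leq u_2\leq\eta$, and we claim that
\begin{equation}\label{s2}
\begin{array}{ll}
u_2=-1\ \text{ on }\Om_{R+\de},&u_2\geq0\ \text{ outside }\Om_{R-4\de},\vspace{0.1cm}\\
u_2\leq0\ \text{ where }\dist(\cdot,X_J)\geq L+2\de,\quad&u_2=\eta\ \text{ on }B(z_{m+1},2\de),\ m\in J.
\end{array}
\end{equation}

If $x\in\Om_{R+\de}$, then $u_1=-1$ on $B(x,\de)$, and $Pu_1(x)\leq-1+o(1)$ by (ii). If $d(x)<R-4\de$, then $x$ is at distance at least $\de$ from $\{u_1<0\}$, and $Pu_1(x)\geq-o(1)$ by (i). If $\dist(x,X_J)\geq L+2\de$, then $x$ is at distance at least $L+\de$ from $\{u_1>0\}$, and $Pu_1(x)\leq E(L)$ by (i). This proves the first three assertions.

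Now let $x\in B(z_{m+1},2\de)$ with $m\in J$. By \eqref{s1},
\[
Pu_1(x)\geq P\one_{B(z_m,\de/2)}(x)-P\one_{\Om_{R-3\de}}(x).
\]
We have $x\in\Om^\si$ by \eqref{d1}, and $|x-z_m|\leq L-2\de$ by \eqref{d4}. So (iv), applied with $\de/2$, shows that the first term is at least $3E(L)$. By \eqref{d2}, $\dist(x,\Om_{R-3\de})\geq S+\gamma+\de>L+\de$. So the second term is at most $E(L)$, by (i). Thus $u_2(x)=\eta$.

\smallskip

{\it Step 3: the negative phase returns, except in the cells of type $i$.} We begin with the upper bound in \eqref{int}.

Let $x\in\Om^\si\setminus X^i$, so that $D_R(x)<S$. By \eqref{d3}, there is $y\in\Om_{R+2\de}$ with $|x-y|\leq S+\gamma-2\de$. By \eqref{s2}, $u_2\leq\eta-\one_{B(y,\de)}$. Then (iv), with $a=S+\gamma$, gives $Pu_2(x)\leq-\eta$, and so $u_3(x)=-1$. In particular, $u_3=-1$ on $\Om_\de\setminus X^i$.

If $x\notin\Om^\si$, then $Pu_2(x)\leq\eta P1(x)\leq\eta/3$ by (v). So $u_3(x)\leq0$.

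If $x\in X_{m'}$ with $m'\equiv i$ and $m'\notin J+1$, then $x$ is at distance at least $\de$ from $\{u_2>0\}$, by \eqref{d5} and \eqref{s2}. By (i), $Pu_2(x)\leq o(\eta)$, and again $u_3(x)\leq0$.

These three cases give $u_3\leq\one_{X_{J+1}}-\one_{\Om_\de\setminus X^i}$.

For the lower bound, let $x\in B(z_{m+1},\de)$ with $m\in J$. By \eqref{s2},
\[
u_2\geq\eta\one_{B(x,\de)}-\one_{\Om_{R-4\de}},
\]
and by \eqref{d2}, $\dist(x,\Om_{R-4\de})\geq S+\gamma+2\de$. From (ii) and (i) we get $Pu_2(x)\geq\eta-o(\eta)$. Hence $u_3=1$ on $B_{J+1}$, and $u_3\in I^i_{J+1}(0)$.
\end{proof}

\section{Existence of Subharmonic Solutions}\label{sec:ex}

In this section the thresholds are replaced by a smooth reaction term. All our nonlinearities are smooth and bounded with all their derivatives. Solutions are understood in the mild sense,
\[
u(t)=P_tu(0)+\int_0^tP_{t-s}f(s,u(s))\,ds,\qquad u(0)\in L^\infty(\Om).
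\]
They exist for all $t\geq0$, belong to $\CC$ for $t>0$, and depend continuously and monotonically on $u(0)$ and on $f$. If $\p\Om$ is smooth, they are classical for $t>0$.

\subsection{Thresholds as Fast Reactions}
We first realize one heat step followed by one threshold.

\begin{lemma}\label{fast}
Let $\f:\R\to\R$ be continuous and nondecreasing, with $\f(0)=0$, and let $\si,\e>0$. There is a smooth function $f$, compactly supported in $(\si/2,\si)\times\R$, such that the solutions of \eqref{rd} with $\|u(0)\|_\infty\leq2$ satisfy $\|u(\si)-\f(P_\si u(0))\|_\infty<\e$.
\end{lemma}

\begin{proof}
Choose a smooth function $\psi$, equal to the identity outside a compact set, such that $\psi'>0$, $\psi(0)=0$, and $|\psi-\f|<\e/2$ on $[-2,2]$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. The diffeomorphisms $\psi_s=(1-\chi(s))\,\mathrm{id}+\chi(s)\psi$ solve $\p_s\psi_s=g(s,\psi_s)$, where $g(s,\cdot)=(\p_s\psi_s)\circ\psi_s^{-1}$. The function $g$ is smooth and compactly supported in $(0,1)\times\R$, and $g(s,0)=0$. For $0<\mu<\si/2$, put
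\[
f(t,u)=\frac1\mu\, g\Big(\frac{t-\si+\mu}{\mu},u\Big).
\]

The function $y(s)=u(\si-\mu+\mu s)$, $s\in[0,1]$, satisfies
\[
y(s)=P_{\mu s}y_0+\int_0^sP_{\mu(s-s')}\,g(s',y(s'))\,ds',\qquad y_0=P_{\si-\mu}u(0).
\]
The function $\psi_s(y_0)$ satisfies the same equation with the heat operators replaced by the identity. Now $y_0$ lies in the image under $P_{\si/2}$ of the ball of radius $2$ in $L^\infty(\Om)$. Hence $y_0$ and $g(s,\psi_s(y_0))$ lie in a compact subset of $\CC$ that does not depend on $\mu$, $s$ or $u(0)$. On this set, $P_t$ converges uniformly to the identity as $t\to0$.

By Gronwall's inequality, $y(1)-\psi(y_0)\to0$ as $\mu\to0$. Also $P_\si u(0)-y_0=P_\mu y_0-y_0\to0$. Both limits are uniform in $u(0)$, so it suffices to take $\mu$ small.
\end{proof}

\subsection{The Nonlinearity and Its Periodic Solutions}
For a set $J$ of indices $m\equiv0$, let $k(J)$ be the least positive integer $k$ such that $J+3k=J$. Every divisor $k$ of $M$ occurs: take for $J$ the multiples of $3k$.

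\begin{proposition}\label{p4}
Let $\tau>0$. There are $\la_0>0$ and a smooth function $f_0$, bounded with all its derivatives and of least period $\tau$ in $t$, with the following property. For every set $J$ of indices $m\equiv0$ and every $\la\in(0,\la_0)$, problem \eqref{rd} with $f=f_0+\la$ has a solution $U_{J,\la}$ that is $k(J)\tau$-periodic and is not $j\tau$-periodic for any integer $0<j<k(J)$. Moreover, $U_{J,\la}$ is nondecreasing in $\la$.
\end{proposition}

\begin{proof}
Take $\si=\tau/(9q)$, where $q$ is an integer congruent to $1$ modulo $M$. We choose $q$ so large that Proposition \ref{p3} holds and $\beta<1/2$. The map $T=T_0\circ T_2\circ T_1$ sends $I^0_J(\beta)$ into $I^0_{J+3}(0)$. It is a composition of nine maps of the form $u\mapsto\f(Pu)$. Each of them is Lipschitz on $L^\infty(\Om)$ and takes values in the unit ball.

Apply Lemma \ref{fast} to these nine maps, concatenate the resulting nonlinearities, and extend periodically. We obtain a smooth $9\si$-periodic function $\widetilde f$, which vanishes for large $|u|$. If $\e$ is small enough, its time-$9\si$ map differs from $T$ by less than $\beta/2$ on the ball $\|u\|_\infty\leq2$. By Gronwall's inequality, there is $\la_0>0$ such that adding to $\widetilde f$ any function of $t$ bounded by $2\la_0$ changes this map by less than $\beta/2$. Put
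\[
f_0(t,u)=\widetilde f(t,u)+\la_0\sin(2\pi t/\tau).
\]
Its least period is $\tau$, as one sees by taking $|u|$ large.

Let $\Pi_\la$ be the time-$\tau$ map for $f=f_0+\la$. It is a composition of $q$ maps, each of which sends $I^0_J(\beta)$ into $I^0_{J+3}(\beta)$ for every $J$. Since $J+3q=J+3$,
\begin{equation}\label{shift}
\Pi_\la\big(I^0_J(\beta)\big)\subset I^0_{J+3}(\beta).
\end{equation}
The map $\Pi_\la$ is continuous and order preserving. It is also compact, because $f$ does not depend on $u$ for $t\in[0,\si/2]$ and $P_{\si/2}$ is compact.

Let $k=k(J)$ and let $b$ be the largest element of $I^0_J(\beta)$. By \eqref{shift}, $\Pi_\la^k(b)\leq b$. So the sequence $\Pi_\la^{jk}(b)$ decreases and, by compactness, converges uniformly to a fixed point of $\Pi_\la^k$ in $I^0_J(\beta)$. Let $U_{J,\la}$ be the solution with this initial value. Each term of the sequence is nondecreasing in $\la$, and hence so is $U_{J,\la}$.

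Finally, let $0<j<k$. The sets $J$ and $J+3j$ are different and have the same cardinality, so there is $m\in J\setminus(J+3j)$. On $B(z_m,\de)$ we have $U_{J,\la}(0)\geq1-\beta$, whereas $U_{J,\la}(j\tau)\leq\beta$ by \eqref{shift}. Thus $j\tau$ is not a period.
\end{proof}

\section{Stability of Subharmonic Solutions}\label{sec:stab}

An invariant order interval does not rule out a Floquet multiplier equal to one. We exclude it through the choice of $\la$. The argument uses the almost everywhere differentiability of monotone functions, in the spirit of Struwe's monotonicity trick \cite{St}.

\begin{proposition}\label{p5}
For almost every $\la\in(0,\la_0)$, all the solutions $U_{J,\la}$ of Proposition \ref{p4} are linearly stable.
\end{proposition}

\begin{proof}
There are finitely many sets $J$, so we fix one and drop it from the notation. Put $t_*=k(J)\tau$ and $C_0=\sup|\p_uf_0|$. The function $\la\mapsto\int_\Om U_\la(0,x)\,dx$ is nondecreasing, and hence differentiable almost everywhere. We prove that $U_\la$ is linearly stable at every point $\la$ of differentiability.

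For $\mu>\la$, the quotient $Z_\mu=(U_\mu-U_\la)/(\mu-\la)$ is nonnegative and $t_*$-periodic. It solves
\[
\p_tZ_\mu=\Delta Z_\mu+c_\mu Z_\mu+1,\qquad c_\mu=\int_0^1\p_uf_0\big(t,U_\la+s(U_\mu-U_\la)\big)\,ds,
\]
with the boundary condition of \eqref{rd}. By the choice of $\la$, $Z_\mu(0)$ stays bounded in $L^1(\Om)$ as $\mu\downarrow\la$. Since
\[
Z_\mu(0)=Z_\mu(t_*)\leq e^{C_0t_*}\big(P_{t_*}Z_\mu(0)+t_*\big),
\]
it also stays bounded in $L^\infty(\Om)$, and then $Z_\mu$ is uniformly bounded on $[0,t_*]\times\Om$. Consequently $U_\mu\to U_\la$ and $c_\mu\to c=\p_uf_0(t,U_\la)$ uniformly. Fix $\mu$ such that $|(c_\mu-c)Z_\mu|\leq1/2$. Then
\begin{equation}\label{super}
\p_tZ_\mu-\Delta Z_\mu-cZ_\mu\geq\tfrac12.
\end{equation}

Let $\CM$ be the time-$t_*$ map of the linearized equation $v_t=\Delta v+cv$ on $L^\infty(\Om)$, and put $\zeta=Z_\mu(0)$. On nonnegative functions, the evolution operator of this equation from time $s$ to time $t_*$ lies between $e^{-C_0t_*}P_{t_*-s}$ and $e^{C_0t_*}P_{t_*-s}$. Also $P_{t_*-s}1\geq P_{t_*}1$. So \eqref{super} and the variation of constants formula give
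\[
\zeta\geq\CM\zeta+\tfrac12t_*e^{-C_0t_*}P_{t_*}1,\qquad \CM1\leq e^{C_0t_*}P_{t_*}1.
\]
Hence $\CM1\leq C_1(\zeta-\CM\zeta)\leq C_1\zeta$ for some $C_1>0$. With $C_2=C_1\|\zeta\|_\infty$, we obtain
\[
\CM\zeta\leq\|\zeta\|_\infty\CM1\leq C_2(\zeta-\CM\zeta).
\]
This means that $\CM\zeta\leq\vartheta\zeta$, where $\vartheta=C_2/(1+C_2)<1$. Since $\CM$ is a positive operator,
\[
\|\CM^{j+1}\|=\|\CM^{j+1}1\|_\infty\leq C_1\|\CM^j\zeta\|_\infty\leq C_2\vartheta^j\quad\text{for all }j\geq0.
\]
So the spectral radius of $\CM$ is at most $\vartheta$.
\end{proof}

We can now conclude. By Proposition \ref{p1}, $\CD_n$ is open and dense. If $\Om\in\CD_n$, then each $k\in\{2,\ldots,n\}$ divides $M$, and so equals $k(J)$ for some $J$. By Propositions \ref{p4} and \ref{p5}, the function $f=f_0+\la$ has the required subharmonics for almost every $\la\in(0,\la_0)$. This proves Theorem \ref{tA} and, together with Proposition \ref{p2}, Theorem \ref{tB}.

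\section{Discussion}\label{sec:dis}

Together with the results of Hess \cite{He} and of Brunovsk\'y, Pol\'a\v{c}ik and Sandstede \cite{BPS}, Theorems \ref{tA} and \ref{tB} determine when convexity rules out stable subharmonics of \eqref{rd}. Given $N\geq1$ and $\al\in[0,\infty]$, some smooth bounded convex domain in $\R^N$ carries a linearly stable subharmonic, for some $f$, if and only if $N\geq2$ and $\al>0$.

The assumption $N\geq2$ enters only in the construction of the domains. The assumption $\al>0$ enters only in Lemma \ref{heat}(iii). For small times, the loss $1-P_t1(x)$ has the exponential order $e^{-d(x)^2/4t}$ for every $\al>0$, however small, whereas it vanishes for $\al=0$. This explains why the same domains work for all $\al>0$. The nonlinearity does depend on $\al$.

Theorem \ref{tA} provides finitely many orders for each $f$. This restriction is natural, since the periods of the stable cycles of a smooth, dissipative, strongly monotone system are bounded \cite{HP}. On an $M$-ratchet, the proof gives one linearly stable periodic solution for each of the $2^M$ sets of cells of type $0$.

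Two questions are not settled here. First, our solutions change sign, and the proof uses the absorption of both phases by the boundary. We do not know whether a positive solution of \eqref{rd} on a convex domain can be a stable subharmonic. Second, we obtain density for the Hausdorff distance, and approximation in the $C^\infty$ topology only for the ball. We do not know whether every smooth uniformly convex domain is a $C^\infty$ limit of domains that carry stable subharmonics.

\end{document}
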